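\documentclass[journal,twocolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\dpv}{\mathsf{dp}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Quadrangle Inequality for Sequential Quantization of Discrete Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of He, Cai, Song, and Mei: for a $q$-ary input discrete memoryless channel with monotone likelihood ratios, the cost of $\alpha$-mutual information ($\alpha$-MI)-maximizing quantization satisfies the quadrangle inequality for every $\alpha \in (0,\infty]$.
This theorem is what allows an optimal sequential quantizer from $N$ outputs to $M$ levels to be found in $O(q(N-M)M)$ time.
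Its original proof runs an iterative deformation of three vectors and distinguishes four ranges of $\alpha$.
We instead use Euler's identity to write one mixed derivative as a sum of nonnegative terms.
The argument covers all finite $\alpha$ at once, allows zero transition probabilities, and gives $\alpha=\infty$ as a limit.
For completeness, we also prove the companion results on general concave costs and derive the complexity bound.
\end{abstract}

\begin{IEEEkeywords}
$\alpha$-mutual information, dynamic programming, homogeneous function, quadrangle inequality, sequential deterministic quantizer.
\end{IEEEkeywords}

\section{Introduction}

Consider a discrete memoryless channel (DMC) whose input $X$ and output $Y$ range over
\[
\mc{X}=\{x_1,\ldots,x_q\},\qquad \mc{Y}=\{y_1,\ldots,y_N\},
\]
with $p_i=P_X(x_i)>0$ and $P_Y(y_j)>0$ for all $i$ and $j$.
A quantizer $Q$ maps $Y$, possibly at random, to $Z\in\{1,\ldots,M\}$, where $2\le M<N$.
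It is a \emph{sequential deterministic quantizer} (SDQ) if it cuts the list $y_1,\ldots,y_N$ into $M$ nonempty blocks of consecutive outputs and reports the block containing $Y$.
The channel has \emph{monotone likelihood ratios} if
\begin{multline}\label{eq:mlr}
P_{Y|X}(y_j|x_i)P_{Y|X}(y_l|x_k)\\
\ge P_{Y|X}(y_l|x_i)P_{Y|X}(y_j|x_k),\quad \forall\, i<k,\ j<l.
\end{multline}

For $q=2$, Kurkoski and Yagi \cite{KY} maximized the mutual information $I(X;Z)$ by dynamic programming (DP).
Iwata and Ozawa \cite{IO} accelerated their method with the SMAWK matrix-searching algorithm \cite{SMAWK}, and Sakai and Iwata \cite{SI} treated the $\alpha$-mutual information ($\alpha$-MI) \cite{Verdu}.
Such accelerations rest on the quadrangle inequality (QI) \cite{Yao}, which also underlies fast scalar quantization and one-dimensional clustering \cite{Wu,Gronlund}.

He, Cai, Song, and Mei \cite{HCSM} took up arbitrary $q$.
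They first handled channels whose posteriors lie on a line, where the problem remains one-dimensional.
Their main theorem \cite[Theorem 4]{HCSM} removes this restriction: for the $\alpha$-MI, condition \eqref{eq:mlr} alone implies the QI.
Its proof \cite[Appendix E]{HCSM}, the only earlier one that we know of, reduces the QI to an inequality among three vectors.
It then modifies the vectors in up to $q-1$ rounds by three kinds of moves, checking that each move is monotone and preserves invariants on order, supports, and proportionality.
This is carried out for $\alpha=1$ and adapted to $\alpha<1$; the range $1<\alpha<\infty$ is stated to be similar, and $\alpha=\infty$ has its own argument.

We keep the reduction to three vectors and replace the remainder by one identity.
The ingredients are classical.
Rectangle inequalities follow from the sign of a mixed derivative, as in the theory of supermodular functions \cite{Topkis}.
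The pairing of indices that we use is the one in the proof of Chebyshev's sum inequality \cite[Section 2.17]{HLP}.
The idea of combining homogeneity with supermodularity goes back to Choquet \cite{Choquet}, who used it to obtain superadditivity; see K\"onig \cite{Konig} and Marinacci and Montrucchio \cite{MM}.
No result of these works is assumed below.

\subsection{Contributions of This Paper}

\begin{enumerate}
\item We show that the three-vector inequality holds for smooth homogeneous functions with nonnegative mixed partial derivatives (Lemma \ref{lem:main}).
\item We deduce \cite[Theorem 4]{HCSM} in full, for every $q$, every $P_X$, and every $\alpha\in(0,\infty]$ (Theorem \ref{thm:main}).
\item We include brief proofs of the collinear results \cite[Theorems 2 and 3]{HCSM} and of the complexity bound. These follow known lines, and the proof of Theorem \ref{thm:main} does not use them.
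\end{enumerate}

\subsection{Organization}

Section \ref{sec:pre} expresses the QI in terms of three vectors, and Section \ref{sec:main} proves it for the $\alpha$-MI.
These two sections contain the entire proof of the main theorem.
Section \ref{sec:line} concerns general cost functions, Section \ref{sec:dp} gives the algorithmic consequence, and Section \ref{sec:con} concludes.

\subsection{Notations}

Logarithms are natural, and $0\log 0=0$.
For a nonnegative vector $\mb{u}$, put $|\mb{u}|=\sum_i u_i$.
A function $g$ is called homogeneous if $g(\lambda\mb{u})=\lambda g(\mb{u})$ for all $\lambda\ge0$, and $\partial_i$ stands for $\partial/\partial u_i$.
As in \cite{HCSM}, for nonnegative vectors we write
\[
\mb{a}\succeq\mb{b}\iff a_ib_k-a_kb_i\ge0\ \text{ for all } i<k.
\]
These differences are bilinear, so $\succeq$ is preserved by nonnegative linear combinations on either side.
Also, $\mb{a}\succeq\mb{a}$.

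\section{Preliminaries}\label{sec:pre}

Let $\phi$ be a concave real function on the probability simplex in $\mathbb{R}^q$.
Extend it homogeneously to $\mathbb{R}_+^q$ by $g(\mb{u})=|\mb{u}|\,\phi(\mb{u}/|\mb{u}|)$ and $g(\mb{0})=0$.
The cost of a quantizer is
\[
C(Q)=\sum_z P_Z(z)\,\phi\big(P_{X|Z}(\cdot|z)\big)=\sum_z g\big(P_{X,Z}(\cdot,z)\big).
\]
With $\mb{v}_j=P_{X,Y}(\cdot,y_j)$, the block $\{y_r,\ldots,y_s\}$ of an SDQ contributes
\[
w(r,s)=g(\mb{v}_r+\cdots+\mb{v}_s).
\]

\begin{definition}[Quadrangle inequality]
The function $w$ satisfies the QI if, whenever $1\le r<r'\le s<s'\le N$,
\[
w(r,s)+w(r',s')\le w(r',s)+w(r,s').
\]
\end{definition}

For such indices, set
\begin{equation}\label{eq:abc}
\mb{a}=\sum_{j=r}^{r'-1}\mb{v}_j,\qquad
\mb{b}=\sum_{j=r'}^{s}\mb{v}_j,\qquad
\mb{c}=\sum_{j=s+1}^{s'}\mb{v}_j.
\end{equation}
The QI then reads
\begin{equation}\label{eq:three}
g(\mb{a}+\mb{b})+g(\mb{b}+\mb{c})\le g(\mb{b})+g(\mb{a}+\mb{b}+\mb{c}).
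\end{equation}
Multiplied by $p_ip_k$, condition \eqref{eq:mlr} says that $\mb{v}_j\succeq\mb{v}_l$ for $j<l$.
By bilinearity, it therefore implies
\begin{equation}\label{eq:order}
\mb{a}\succeq\mb{b},\qquad \mb{b}\succeq\mb{c},\qquad \mb{a}\succeq\mb{c}.
\end{equation}

\section{$\alpha$-Mutual Information-Maximizing Quantizer}\label{sec:main}

In this section, we first derive \eqref{eq:three} from \eqref{eq:order} for a class of homogeneous functions, and then check that the $\alpha$-MI costs of finite order belong to this class.

\subsection{A Lemma on Homogeneous Functions}

\begin{lemma}\label{lem:main}
Let $g:\mathbb{R}_+^n\to\mathbb{R}$ be continuous and homogeneous.
Suppose that on $(0,\infty)^n$ it is twice continuously differentiable, with $\partial_i\partial_k g\ge0$ for $i\ne k$.
If $\mb{a},\mb{b},\mb{c}\in\mathbb{R}_+^n$ satisfy \eqref{eq:order} and $\mb{a}+\mb{b}+\mb{c}$ has no zero entry, then \eqref{eq:three} holds.
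\end{lemma}

\begin{IEEEproof}
Let $\mb{u}=\mb{b}+\sigma\mb{a}+\tau\mb{c}$ and $F(\sigma,\tau)=g(\mb{u})$.
For $\sigma,\tau>0$, all entries of $\mb{u}$ are positive, and \eqref{eq:order} gives $\mb{a}\succeq\mb{u}$ and $\mb{u}\succeq\mb{c}$.
That is, $\xi_i=a_i/u_i$ is nonincreasing in $i$, and $\eta_i=c_i/u_i$ is nondecreasing in $i$.

Put $L_{ik}=u_iu_k\,\partial_i\partial_k g(\mb{u})=L_{ki}$.
Since $\partial_i g(\lambda\mb{u})$ does not depend on $\lambda>0$, differentiating it at $\lambda=1$ gives Euler's identity $\sum_k L_{ik}=0$.
Hence
\begin{align}
\frac{\partial^2F}{\partial\sigma\,\partial\tau}
&=\sum_{i,k}L_{ik}\,\xi_i\eta_k
=\sum_{i,k}L_{ik}\,\xi_i(\eta_k-\eta_i)\nonumber\\
&=\sum_{i<k}L_{ik}\,(\xi_i-\xi_k)(\eta_k-\eta_i)\ \ge\ 0.\label{eq:key}
\end{align}
Integrating over $[\varepsilon,1]^2$ and letting $\varepsilon\to0$ yields
$F(1,0)+F(0,1)\le F(0,0)+F(1,1)$, which is \eqref{eq:three}.
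\end{IEEEproof}

\subsection{The Quadrangle Inequality}

Write $S=\sum_i p_i^{1-\alpha}u_i^\alpha$.
The homogeneous form of the $\alpha$-MI cost in \cite{HCSM} is
\[
g_\alpha(\mb{u})=
\begin{cases}
S^{1/\alpha}, & 0<\alpha<1,\\
|\mb{u}|\log|\mb{u}|-\sum_i u_i\log u_i, & \alpha=1,\\
-S^{1/\alpha}, & 1<\alpha<\infty,\\
-\max_i u_i/p_i, & \alpha=\infty.
\end{cases}
\]
Let $C_\alpha$ and $w_\alpha$ be the corresponding $C$ and $w$.
The $\alpha$-MI $I_\alpha(X;Z)$ equals $H(X)-C_1(Q)$ for $\alpha=1$, $\log|C_\infty(Q)|$ for $\alpha=\infty$, and $\frac{\alpha}{\alpha-1}\log|C_\alpha(Q)|$ otherwise.
In every case, it is maximized by minimizing $C_\alpha(Q)$.

\begin{theorem}[{\cite[Theorem 4]{HCSM}}]\label{thm:main}
If \eqref{eq:mlr} holds for some labelling of $\mc{X}$, then $w_\alpha$ satisfies the QI for every $\alpha\in(0,\infty]$.
\end{theorem}

\begin{IEEEproof}
Relabelling $\mc{X}$ does not change $w_\alpha$, so we may assume that the vectors \eqref{eq:abc} satisfy \eqref{eq:order}.

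Let $\alpha<\infty$.
Delete the coordinates at which $\mb{a}+\mb{b}+\mb{c}$ vanishes; this affects neither \eqref{eq:order} nor any term of \eqref{eq:three}.
The function $g_\alpha$ of the remaining coordinates is continuous and homogeneous.
At positive vectors it is smooth, and for $i\ne k$,
\[
\partial_i\partial_k g_\alpha=
\begin{cases}
1/|\mb{u}|, & \alpha=1,\\[2pt]
|1-\alpha|\,S^{1/\alpha-2}\Big(\dfrac{u_iu_k}{p_ip_k}\Big)^{\alpha-1}, & \alpha\ne1.
\end{cases}
\]
This is positive, so Lemma \ref{lem:main} gives \eqref{eq:three}.

Finally, $S^{1/\alpha}=\big(\sum_i p_i(u_i/p_i)^\alpha\big)^{1/\alpha}$ tends to $\max_i u_i/p_i$ as $\alpha\to\infty$.
Thus \eqref{eq:three} passes to the limit $g_\infty$.
\end{IEEEproof}

\subsection{Remarks}

For the ordinary mutual information, the derivative in \eqref{eq:key} is
\[
\frac{|\mb{a}|\,|\mb{c}|}{|\mb{u}|}-\sum_i\frac{a_ic_i}{u_i}.
\]
Its nonnegativity is exactly Chebyshev's sum inequality for the oppositely ordered sequences $\xi_i$ and $\eta_i$, with weights $u_i$.

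The sign condition in Lemma \ref{lem:main} cannot be replaced by concavity.
Take $\phi(\mb{u})=1-\sum_i u_i^2$ and the noiseless ternary channel with $P_X=(\frac14,\frac12,\frac14)$.
Then \eqref{eq:mlr} holds, but
\[
w(1,2)+w(2,3)=\tfrac23>\tfrac58=w(2,2)+w(1,3).
\]

\section{A Sufficient Condition for General Cost Functions}\label{sec:line}

Concavity does suffice when the posteriors $\delta_j=P_{X|Y}(\cdot|y_j)$ are collinear.
We exclude the case in which they all coincide, since every quantizer then has the same cost.

\begin{theorem}[{\cite[Theorems 2 and 3]{HCSM}}]\label{thm:line}
Suppose that $\delta_1,\ldots,\delta_N$ lie on a line and are not all equal.
Then the following are equivalent:
\begin{enumerate}
\item the points appear along the line in the order of their indices, with repetitions allowed;
\item \eqref{eq:mlr} holds for some labelling of $\mc{X}$;
\item for some labelling of $\mc{X}$, the inequalities in \eqref{eq:mlr} with $k=i+1$ and $l=j+1$ hold.
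\end{enumerate}
In that case, for every concave $\phi$, the function $w$ satisfies the QI and an optimal SDQ is optimal among all quantizers.
\end{theorem}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Reducing the Complexity of Dynamic Programming}\label{sec:dp}

We now recall how the QI is used in \cite{HCSM}.
Call a matrix $A$ \emph{totally monotone} if $A(n,t)>A(n,t')$ implies $A(n',t)>A(n',t')$ for all rows $n<n'$ and columns $t<t'$.
The SMAWK algorithm \cite{SMAWK} finds the leftmost minimum of every row of a totally monotone $K\times K$ matrix with $O(K)$ entry evaluations and other operations.
We assume that $g$ can be evaluated in $O(q)$ operations, as is true of $g_\alpha$ when logarithms and powers have unit cost.

\begin{proposition}[\cite{HCSM}]\label{prop:dp}
If $w$ satisfies the QI, an optimal SDQ can be found in $O(q(N-M)M)$ operations.
\end{proposition}

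\begin{IEEEproof}
Store the prefix sums of the $\mb{v}_j$ in $O(qN)$ operations, after which each value of $w$ costs $O(q)$.
Let $\dpv(n,m)$ be the least cost of cutting $y_1,\ldots,y_n$ into $m$ blocks.
Then $\dpv(n,1)=w(1,n)$.
For $m\ge2$, conditioning on the last cut shows that $\dpv(n,m)$ is the minimum of row $n$ of
\[
A(n,t)=
\begin{cases}
\dpv(t,m-1)+w(t+1,n), & t<n,\\
\infty, & t\ge n,
\end{cases}
\]
where both $n$ and $t+1$ range over $m,\ldots,N-M+m$.

Let $n<n'$ and $t<t'$, with $A(n,t)>A(n,t')$.
Then $t'<n$, and the QI gives
\[
A(n',t)-A(n',t')\ge A(n,t)-A(n,t')>0.
\]
So $A$ is totally monotone, and each $m$ costs $O(q(N-M))$ operations.
The stored minimizers recover the cuts from $\dpv(N,M)$.
The prefix sums fit within the bound because $N\le(N-M+1)M$.
\end{IEEEproof}

Without the QI, scanning each row in full gives the general bound $O(q(N-M)^2M)$ of \cite{HCSM}.

The motivating example in \cite{HCSM} is pulse-amplitude modulation with real levels $x_1<\cdots<x_q$ and Gaussian noise of variance $\nu$.
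Its output density satisfies
\[
\frac{f(y|x_i)f(y'|x_k)}{f(y'|x_i)f(y|x_k)}=e^{(x_k-x_i)(y'-y)/\nu}\ge1
\]
for $i<k$ and $y<y'$.
If the output is discretized into consecutive intervals, clearing the denominator and integrating over the $j$-th and $l$-th intervals gives \eqref{eq:mlr}.
Theorem \ref{thm:main} and Proposition \ref{prop:dp} therefore apply to this channel.

\section{Conclusion}\label{sec:con}

We have reproved the QI for $\alpha$-MI-maximizing sequential quantization from two properties of the cost: it is homogeneous, and its mixed partial derivatives in distinct coordinates are nonnegative.
Given these, the three-term chain of equalities \eqref{eq:key} takes the place of the deformation procedure of \cite{HCSM}.

\appendix[Proof of Theorem \ref{thm:line}]

Let $\mb{e}\ne\mb{h}$ be the two extreme points among the $\delta_j$, and write $\delta_j=(1-t_j)\mb{e}+t_j\mb{h}$ with $t_j\in[0,1]$.
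Statement 1) says that $t_j$ is monotone in $j$.
Since $\phi$ is concave, $g$ is superadditive: $g(\mb{x}+\mb{y})\ge g(\mb{x})+g(\mb{y})$.

\emph{Equivalence:}
As $p_i>0$, we have $e_i+h_i>0$.
Put $\rho_i=h_i/(e_i+h_i)$.
By Bayes' rule, the left side of \eqref{eq:mlr} minus the right side is a positive multiple of $(t_l-t_j)(e_ih_k-e_kh_i)$, and hence of
\[
(t_l-t_j)(\rho_k-\rho_i).
\]
If $t_j$ is monotone, sorting the $\rho_i$ in the same direction gives 2), which contains 3).
Now assume 3).
The $\rho_i$ are not all equal, because $\mb{e}$ and $\mb{h}$ are distinct probability vectors.
So $\rho_{i+1}-\rho_i\ne0$ for some $i$, and every nonzero $t_{j+1}-t_j$ has the sign of this difference.
This gives 1).

\emph{Quadrangle inequality:}
This is the argument of \cite[Appendix D]{HCSM} in homogeneous form.
By 1), the point $\mb{b}/|\mb{b}|$ lies between $\mb{a}/|\mb{a}|$ and $\mb{c}/|\mb{c}|$, so $\mb{b}=\lambda\mb{a}+\mu\mb{c}$ with $\lambda,\mu\ge0$.
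With $\beta=\lambda/(1+\lambda+\mu)$ and $\gamma=\mu/(1+\lambda+\mu)$,
\begin{align*}
\mb{b}&=\beta(\mb{a}+\mb{b})+\gamma(\mb{b}+\mb{c}),\\
\mb{a}+\mb{b}+\mb{c}&=(1-\beta)(\mb{a}+\mb{b})+(1-\gamma)(\mb{b}+\mb{c}).
\end{align*}
Apply superadditivity and homogeneity to both lines and add the results to obtain \eqref{eq:three}.

\emph{Optimality:}
We use the supporting-line argument of Burshtein \emph{et al.} \cite{Burshtein}.
Let $T=t_j$ when $Y=y_j$, and let $\psi(t)=\phi((1-t)\mb{e}+t\mb{h})$.
Fix any quantizer $Q$, discard its levels of probability zero, and put $\theta_z=\mathbb{E}[T\mid Z=z]$.
Then $C(Q)=\mathbb{E}[\psi(\theta_Z)]$.
The costs of $Q$ and of all deterministic quantizers involve $\psi$ at only finitely many points.
Interpolating linearly between these points and $0,1$, we may assume that $\psi$ is concave and piecewise linear.
So for each $z$ there is an affine function $\ell_z\ge\psi$ on $[0,1]$ with $\ell_z(\theta_z)=\psi(\theta_z)$.

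Let $Q'$ send $y_j$ to the least $z$ that minimizes $\ell_z(t_j)$, and let $Z'=Q'(Y)$.
Then
\[
C(Q)=\mathbb{E}[\ell_Z(T)]\ge\mathbb{E}[\ell_{Z'}(T)]\ge C(Q'),
\]
where the last step follows by conditioning on $Z'$ and using $\ell_z\ge\psi$.
The set of $t$ for which a given $z$ is the least minimizer is defined by affine inequalities, so it is an interval.
By 1), the nonempty cells of $Q'$ are thus at most $M$ blocks of consecutive outputs.
Splitting a block does not raise the cost, by superadditivity.
Splitting until there are $M$ blocks and numbering them in order gives an SDQ of cost at most $C(Q)$.
\hfill\IEEEQEDclosed

\end{document}
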